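# A short proof of the Koul–Song theorem on minimum distance model checking with Berkson errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koul and Song (2009) showed that a studentized minimized $L^2$ distance for checking a regression model with Berkson errors is asymptotically standard normal under the null hypothesis. We give a short, self-contained proof. One Hölder bound yields both the central limit theorem and the consistency of the variance estimator. One compactness argument replaces the consistency theory of the minimizer. No limit theorem for martingales or $U$-statistics is used, and no rate of convergence for the density estimator. The proof works under weaker hypotheses and also gives the asymptotic normality of the minimum distance estimator.

## 1. Introduction

### 1.1 The statistic

In the Berkson model, $Y=\mu(X)+\varepsilon$ and $X=Z+\eta$, where $Z,\eta,\varepsilon$ are independent and $E\varepsilon=0$. One observes i.i.d. copies $(Z_i,Y_i)$, $1\le i\le n$, of $(Z,Y)\in\mathbb R^d\times\mathbb R$. Given a model $\{m_\theta:\theta\in\Theta\subset\mathbb R^q\}$, put $H_\theta(z)=E[m_\theta(X)\mid Z=z]$. Under the null hypothesis $\mu=m_{\theta_0}$, the error
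$$\zeta=Y-H_{\theta_0}(Z)$$
satisfies $E(\zeta\mid Z)=0$. Write $\sigma^2(z)=E(\zeta^2\mid Z=z)$.

Let $f$ be the density of $Z$ and $\hat f$ an estimator of it. Let $G$ be a measure with a density $g$ that vanishes off a compact set $\mathcal I$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(G)$, while $\|\cdot\|_2$ and $L^2$ refer to Lebesgue measure. For a kernel $K$ and a bandwidth $h=h_n$, put $K_h=h^{-d}K(\cdot/h)$ and
$$
La(z)=\frac1{n\hat f(z)}\sum_i K_h(z-Z_i)a_i,\qquad
\hat k_{ij}=\int K_h(z-Z_i)K_h(z-Z_j)\frac{dG(z)}{\hat f(z)^2}.
$$
For a function $b$, the notation $Lb$ means that $a_i=b(Z_i)$.

Let $\hat\theta_n$ be a measurable minimizer of $M_n(\theta)=\|LY-LH_\theta\|^2$, and let $\hat\zeta_i=Y_i-H_{\hat\theta_n}(Z_i)$. The test statistic is
$$
\widehat{\mathcal D}_n=\frac{nh^{d/2}\big(M_n(\hat\theta_n)-\hat C_n\big)}{\hat\Gamma_n^{1/2}},
$$
where
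$$
\hat C_n=\frac1{n^2}\sum_i\hat k_{ii}\hat\zeta_i^2,\qquad
\hat\Gamma_n=\frac{2h^d}{n^2}\sum_{i\ne j}\hat k_{ij}^2\hat\zeta_i^2\hat\zeta_j^2 .
$$
Finally, put
$$
K_2(t)=\int K(u)K(u+t)\,du,\qquad
\Gamma=2\|K_2\|_2^2\int_{\mathcal I}\frac{\sigma^4g^2}{f^2}\,dz .
$$

### 1.2 Previous work

The main theorem of Koul and Song [8, Theorem 4.2] says that, under the null hypothesis, $\widehat{\mathcal D}_n\to_d N(0,1)$ and $\hat\Gamma_n/\Gamma\to_p1$. Their Theorem 4.1 gives the asymptotic normality of $\hat\theta_n$. Among other things, they assume that $f$ is twice continuously differentiable and that $h\sim n^{-a}$ with
$$0<a<\min\{1/(2d),\ 4/(d(d+4))\}.$$

For the proof of Theorem 4.2 they refer to Koul and Ni [7], who introduced the statistic for models without measurement error. That route has four stages:

1. consistency of $\hat\theta_n$, through an auxiliary estimator and Beran's minimum distance functional [1];
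2. a preliminary rate, and then asymptotic normality, for $\hat\theta_n$;
3. Hall's central limit theorem for degenerate $U$-statistics [5], which rests on the martingale central limit theorem;
4. separate approximations of $M_n$, $\hat C_n$ and $\hat\Gamma_n$, which use a uniform rate for $\hat f$ from [2].

I know of no other proof of the theorem.

There are alternatives to stage 3. One is de Jong's theorem [3]. Others are the Stein-method bounds of Rinott and Rotar [11], Döbler and Peccati [4], and Liu [9]. These results do not address the random denominator or the minimization in $M_n$. For a related statistic without a random denominator, Kankanala and Zinde-Walsh [6] removed the smoothness assumptions on the design. They use Hall's theorem, smooth kernels and bounded conditional fourth moments.

### 1.3 The result

Let $N$ be a bounded Borel set that contains a neighbourhood of $\mathcal I$, up to a set of $Z$-probability zero. Put $v_\theta=(H_\theta-H_{\theta_0})1_N$. We assume the following.

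**(A)** $E(\zeta\mid Z)=0$ and $E\zeta^2<\infty$. The function $g$ is bounded. The density $f$ is bounded on $N$ and bounded away from zero on $\mathcal I$. The kernel $K$ is a square integrable probability density vanishing off $[-1,1]^d$. Also $h\to0$ and $nh^d\to\infty$.

**(B)** $\hat f$ depends only on $\mathbf Z=(Z_1,\dots,Z_n)$, and $\sup_{\mathcal I}|\hat f-f|=o_p(1)$.

**(C)** $\Theta$ is compact and $\theta_0$ is an interior point. As a map into the bounded Borel functions with the supremum norm, $\theta\mapsto v_\theta$ is continuous, and it is differentiable at $\theta_0$ with derivative $\dot H$. Moreover, $\|v_\theta\|>0$ for $\theta\neq\theta_0$, and $\Sigma_0=\int\dot H\dot H'\,dG$ is positive definite.

**(D)** For every $R<\infty$,
$$
\sup_{0<|u|\le R(nh^d)^{-1/2}}\ \max_i\frac{|v_{\theta_0+u}(Z_i)-u'\dot H(Z_i)|}{|u|}=o_p(h^{d/2}).
$$

**Theorem.** *Assume (A)–(D).*

*(a) If $E\zeta^4<\infty$ and $\Gamma>0$, then $\widehat{\mathcal D}_n\to_dN(0,1)$ and $\hat\Gamma_n/\Gamma\to_p1$.*

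*(b) Let $c_0=\dot Hg/f$ on $\mathcal I$ and $c_0=0$ elsewhere, and let $\Sigma=\int_{\mathcal I}\sigma^2\dot H\dot H'g^2f^{-1}dz$. Then*
$$
\sqrt n(\hat\theta_n-\theta_0)=\Sigma_0^{-1}\frac1{\sqrt n}\sum_i\zeta_ic_0(Z_i)+o_p(1)\ \to_d\ N_q(0,\Sigma_0^{-1}\Sigma\Sigma_0^{-1}).
$$

Section 7 derives (A)–(D) from the assumptions of [8]. Thus (a) contains their Theorem 4.2, and (b) contains their Theorem 4.1. We do not treat their results on power.

### 1.4 What is new

The contribution is the proof. Part (a) is proved in Sections 2–5, without using part (b). There are three simplifications.

* **One moment bound.** A single application of Hölder's inequality on small cubes controls every fourth-order term. This bound gives the limit of the variance estimator and, through a differential equation for the characteristic function, the normal limit.
* **One compact set.** The normalized secants $v_\theta/|\theta-\theta_0|$ have a compact closure, which avoids zero in $L^2(G)$. Hence $\|Lv_\theta\|\ge\lambda|\theta-\theta_0|$ on all of $\Theta$, with high probability, for some $\lambda>0$. No separate consistency proof is needed.
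* **No rate for $\hat f$.** We cancel the diagonal before replacing $\hat f$ by $f$. The remaining terms are orthogonal given $\mathbf Z$, so the replacement costs only the relative error of $\hat f$. Making the replacement in $M_n$ and $\hat C_n$ separately loses a factor $h^{-d/2}$. That loss is the source of the restriction $a<4/(d(d+4))$.

As a result, we need no derivatives of $f$, no symmetry of $K$, and no continuity in $z$ of $g$, $\sigma^2$ or $H_\theta$. Part (b) needs only two moments. Condition (D) is automatic for models linear in $\theta$. For models with bounded second $\theta$-derivatives it holds whenever $nh^{2d}\to\infty$.

The underlying techniques are classical. The differential equation is the method of Stein [12] and Tikhomirov [13]. Removing one observation at a time parallels the exchangeable pairs of [4, 11]. Sorting fourth-order terms by their index patterns is familiar from [3]. Completing the square, as in Section 6, is standard in minimum distance estimation [10].

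Apart from elementary facts, we use only Lévy's continuity theorem, the i.i.d. central limit theorem (for part (b)), and Bernstein's inequality (to check (B)).

## 2. Preliminaries

Throughout, $n$ is large and $C$ denotes constants independent of $n$. Continuity of translation in $L^2$ gives, for $\phi\in L^2$, $J\in L^1$ and fixed $t$,
$$
\phi(\cdot+ht)\to\phi,\qquad \int J(u)\phi(\cdot+hu)\,du\to\phi\int J\qquad\text{in }L^2. \tag{1}
$$

Replace $\hat f$ by $f$ on the event $\{\sup_{\mathcal I}|\hat f/f-1|>1/2\}$. This event depends only on $\mathbf Z$, and its probability tends to zero. We may therefore assume that $\hat f\ge f/2$ on $\mathcal I$.

Let $p=g/f^2$ on $\mathcal I$ and $p=0$ elsewhere. This function is bounded. Put
$$k(x,y)=\int K_h(z-x)K_h(z-y)p(z)\,dz,\qquad k_{ij}=k(Z_i,Z_j).$$
By Cauchy–Schwarz and the nonnegativity of $K$, almost surely
$$
0\le k_{ij}\le Ch^{-d}\,1\{Z_i,Z_j\in N,\ |Z_i-Z_j|_\infty\le2h\},\qquad
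|\hat k_{ij}-k_{ij}|\le\epsilon_nk_{ij}. \tag{2}
$$
Here $\epsilon_n=\sup_{\mathcal I}|f^2/\hat f^2-1|$ is a function of $\mathbf Z$, is at most $3$, and is $o_p(1)$.

For $j\ne i$, (2) gives $E(k_{ij}\mid Z_i)\le C$ and $E(k_{ij}^2\mid Z_i)\le Ch^{-d}$. So, given $Z_i$, the row average $r_i=n^{-1}\sum_jk_{ij}$ has mean at most $C$ and variance at most $C/(nh^d)$. Hence
$$E(r_i^2\mid Z_i)\le C. \tag{3}$$

Given $\mathbf Z$, the $\zeta_i$ are independent and centred. We also use that $E(R_n^2\mid\mathbf Z)=o_p(1)$ implies $R_n=o_p(1)$, by the conditional Markov inequality.

## 3. The quadratic form

Put $W_{ij}=n^{-1}h^{d/2}k_{ij}\zeta_i\zeta_j$ for $i\neq j$, and
$$Q_n=\sum_{i\ne j}W_{ij},\qquad \Gamma_n=2\sum_{i\ne j}W_{ij}^2 .$$

**Proposition 1.** *If $E\zeta^4<\infty$, then $EQ_n^2\to\Gamma$, $\Gamma_n\to_p\Gamma$ and $Q_n\to_dN(0,\Gamma)$.*

*Proof.* Let $T_i=\sum_{j\ne i}W_{ij}$ and $V_n=2\sum_iT_i^2$. The $W_{ij}$ with $i<j$ are orthogonal, so $EQ_n^2=EV_n=E\Gamma_n$.

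**The mean.** The function $s=\sigma^2f1_N$ lies in $L^2$, because $\int s^2\le CE\zeta^4$. Put
$$\kappa_h(x,t)=h^dk(x,x-ht)=\int K(u)K(u+t)p(x+hu)\,du.$$
A change of variables gives
$$E\Gamma_n=2(1-n^{-1})\iint\kappa_h(x,t)^2s(x)s(x-ht)\,dx\,dt .$$
The function $\kappa_h$ is uniformly bounded and vanishes for $|t|_\infty>2$. For fixed $t$, (1) gives $\kappa_h(\cdot,t)\to K_2(t)p$ and $s(\cdot-ht)\to s$ in $L^2$. By dominated convergence, $\kappa_h(\cdot,t)^2s\to K_2(t)^2p^2s$ in $L^2$.

The inner integral therefore tends to $K_2(t)^2\int p^2s^2$. It is also bounded by $C\|s\|_2^2$. Hence $E\Gamma_n\to\Gamma$.

**The moment bound.** Regard a pair $e=(i,j)$ with $i\ne j$ as an edge. We claim that
$$\Lambda_n:=\sum\big|E\,W_{e_1}W_{e_2}W_{e_3}W_{e_4}\big|\to0, \tag{4}$$
where the sum is over ordered quadruples of edges that form a connected multigraph.

Such a graph has $\nu\le5$ vertices. If $\nu=5$, it is a tree. The error $\zeta_i$ at a leaf then occurs to the first power, so the expectation is zero.

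Suppose $\nu\le4$. By (2), the product vanishes unless the $\nu$ design points lie in $N$ and within sup-distance $6h$ of one another. In that case they all lie in one of the sets
$$B=N\cap 6h\big(m+[0,2)^d\big),\qquad m\in\mathbb Z^d.$$
Put $\mu_B=E[\zeta^4;Z\in B]$. Then $\sum_B\mu_B\le2^dE\zeta^4$. Also $P(Z\in B)\le Ch^d$, so $\max_B\mu_B\to0$ by the integrability of $\zeta^4$.

The degrees $\alpha_1,\dots,\alpha_\nu$ of the vertices are at most $4$ and sum to $8$. Hölder's inequality gives
$$
\prod_{l=1}^\nu E\big[|\zeta|^{\alpha_l};Z\in B\big]\le\prod_{l=1}^\nu\mu_B^{\alpha_l/4}P(Z\in B)^{1-\alpha_l/4}\le C\mu_B^2h^{d(\nu-2)} .
$$
There are $O(n^\nu)$ quadruples with $\nu$ vertices, and $|W_{ij}|\le C(nh^{d/2})^{-1}|\zeta_i\zeta_j|$. By independence, their total contribution is at most
$$
Cn^\nu(nh^{d/2})^{-4}h^{d(\nu-2)}\sum_B\mu_B^2\le C(nh^d)^{\nu-4}\max_B\mu_B\to0 .
$$
This proves (4).

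Both $V_n/2$ and $\Gamma_n/2$ are sums of terms $W_{ij}W_{il}$, and these terms have nonnegative means. Two terms with no common index are independent. If two terms share an index, their four edges form a connected graph, and their covariance is at most the expectation of their product. Expanding $T_i^4$ also produces only connected graphs. Therefore
$$\operatorname{Var}V_n\le4\Lambda_n,\qquad\operatorname{Var}\Gamma_n\le4\Lambda_n,\qquad\sum_iET_i^4\le\Lambda_n .$$
So $V_n$ and $\Gamma_n$ tend to $\Gamma$ in mean square. By Cauchy–Schwarz, $\sum_iE|T_i|^3\le(\Lambda_nEV_n)^{1/2}\to0$.

**The normal limit.** Let $\varphi_n(t)=Ee^{\mathrm itQ_n}$. We have $Q_n=\sum_jT_j$. The variable $Q_n-2T_j$ does not involve $\zeta_j$, while $T_j$ is linear in $\zeta_j$. Conditioning on $\mathbf Z$ and the other errors gives $E[T_je^{\mathrm it(Q_n-2T_j)}]=0$. Thus
$$\varphi_n'(t)=\mathrm i\sum_jE\big[T_j(1-e^{-2\mathrm itT_j})e^{\mathrm itQ_n}\big].$$
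Since $|1-e^{-\mathrm ix}-\mathrm ix|\le x^2/2$,
$$|\varphi_n'(t)+\Gamma t\varphi_n(t)|\le|t|\,E|V_n-\Gamma|+2t^2\sum_jE|T_j|^3 .$$
The derivative of $e^{\Gamma t^2/2}\varphi_n(t)$ therefore tends to zero uniformly on bounded intervals. As $\varphi_n(0)=1$, we obtain $\varphi_n(t)\to e^{-\Gamma t^2/2}$. ∎

## 4. The minimizer

**Proposition 2.** *Put $\hat u=\hat\theta_n-\theta_0$ and $\hat v=v_{\hat\theta_n}$. Then*
$$|\hat u|=O_p(n^{-1/2}),\qquad\|\hat v\|_\infty=O_p(n^{-1/2}),\qquad M_n(\theta_0)-M_n(\hat\theta_n)=O_p(n^{-1}).$$

*Proof.* **The smoother.** If $a_i=a(Z_i,Y_i)$, the numerator $n^{-1}\sum_iK_h(\cdot-Z_i)a_i$ of $La$ has integrated variance at most $\|K\|_2^2Ea_1^2/(nh^d)$. For $a=\zeta$, its mean is zero. For $a=b(Z)$, with $b$ bounded and vanishing off $N$, its mean is $K_h*(bf)$, which tends to $bf$ in $L^2$ by (1). Dividing by $\hat f$ gives the first two statements in
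$$
\|L\zeta\|=O_p\big((nh^d)^{-1/2}\big),\qquad\|Lb-b\|=o_p(1),\qquad\|Lb\|\le\|L1_N\|\max_i|b(Z_i)|. \tag{5}
$$
The third holds for all such $b$ simultaneously, because $K\ge0$. The second shows that $\|L1_N\|=O_p(1)$.

**A global lower bound.** Consider
$$\mathcal B=\big\{v_\theta/|\theta-\theta_0|:\theta\in\Theta,\ \theta\ne\theta_0\big\}\cup\big\{e'\dot H:|e|=1\big\}.$$
This set is compact in the supremum norm. Indeed, the second set is compact. Given a sequence in the first, pass to a subsequence along which both $\theta$ and $(\theta-\theta_0)/|\theta-\theta_0|$ converge. Then use continuity if the limit of $\theta$ differs from $\theta_0$, and differentiability if it equals $\theta_0$.

By (C), no member of $\mathcal B$ has zero $L^2(G)$ norm. So $2\lambda:=\min_{b\in\mathcal B}\|b\|$ is positive. Apply the second statement of (5) to a finite $\delta$-net of $\mathcal B$, use the third to pass from the net to $\mathcal B$, and let $\delta\to0$. This gives
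$$\sup_{b\in\mathcal B}\|Lb-b\|=o_p(1). \tag{6}$$
Hence, with probability tending to one,
$$\|Lv_\theta\|\ge\lambda|\theta-\theta_0|\qquad\text{for all }\theta\in\Theta. \tag{7}$$

**The basic inequality.** We have
$$M_n(\theta_0)-M_n(\theta)=2\langle L\zeta,Lv_\theta\rangle-\|Lv_\theta\|^2, \tag{8}$$
and this is nonnegative at $\theta=\hat\theta_n$. Thus $\|L\hat v\|\le2\|L\zeta\|$. By (5) and (7), $\hat u=O_p((nh^d)^{-1/2})$.

For any random $u=O_p((nh^d)^{-1/2})$, (D) and (5) give $\|L(v_{\theta_0+u}-u'\dot H)\|=|u|\,o_p(h^{d/2})$. By Cauchy–Schwarz,
$$\langle L\zeta,Lv_{\theta_0+u}\rangle=u'\xi_n+|u|\,o_p(n^{-1/2}), \tag{9}$$
where
$$\xi_n=\langle L\zeta,L\dot H\rangle=\frac1n\sum_i\zeta_i\hat c_i,\qquad\hat c_i=\frac1n\sum_j\hat k_{ij}\dot H(Z_j).$$
The $\hat c_i$ are functions of $\mathbf Z$, and $|\hat c_i|\le Cr_i$. By orthogonality and (3),
$$nE|\xi_n|^2\le CE[\sigma^2(Z_1)r_1^2]\le C.$$

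Now (7)–(9) show that, with probability tending to one,
$$\lambda^2|\hat u|^2\le\|L\hat v\|^2\le2\langle L\zeta,L\hat v\rangle=|\hat u|\,O_p(n^{-1/2}).$$
So $\hat u=O_p(n^{-1/2})$, and the value of (8) at $\hat\theta_n$ is $O_p(n^{-1})$. Finally, $\|\hat v\|_\infty\le C|\hat u|$ because $\mathcal B$ is bounded. ∎

## 5. Proof of part (a)

Put $\delta_n=\|\hat v\|_\infty=O_p(n^{-1/2})$ and $y_i=1+\zeta_i^2$. Only indices with $Z_i\in N$ contribute to the statistic, and for these $|\hat\zeta_i-\zeta_i|\le\delta_n$. On the event $\delta_n\le1$, whose probability tends to one, it follows that
$$|\hat\zeta_i^2-\zeta_i^2|\le2\delta_ny_i,\qquad|\hat\zeta_i^2\hat\zeta_j^2-\zeta_i^2\zeta_j^2|\le8\delta_ny_iy_j. \tag{10}$$

Since $M_n(\theta_0)=n^{-2}\sum_{i,j}\hat k_{ij}\zeta_i\zeta_j$, we have the identity
$$
\begin{aligned}
nh^{d/2}\big(M_n(\hat\theta_n)-\hat C_n\big)-Q_n
={}&nh^{d/2}\big(M_n(\hat\theta_n)-M_n(\theta_0)\big)\\
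&+\frac{h^{d/2}}n\sum_i\hat k_{ii}(\zeta_i^2-\hat\zeta_i^2)\\
&+\frac{h^{d/2}}n\sum_{i\ne j}(\hat k_{ij}-k_{ij})\zeta_i\zeta_j .
\end{aligned}
$$
Each term on the right is $o_p(1)$:

* The first is $O_p(h^{d/2})$, by Proposition 2.
* By (2) and (10), the second is at most $C\delta_nh^{-d/2}n^{-1}\sum_iy_i=O_p((nh^d)^{-1/2})$ in absolute value.
* By (2) and orthogonality, the second moment of the third given $\mathbf Z$ is at most $\epsilon_n^2E(Q_n^2\mid\mathbf Z)$. This is $o_p(1)$ because $EQ_n^2$ is bounded.

For the denominator, use (2), (10) and $2y_iy_j\le y_i^2+y_j^2$:
$$
|\hat\Gamma_n-\Gamma_n|\le C(\delta_n+\epsilon_n)\frac{h^d}{n^2}\sum_{i\ne j}k_{ij}^2y_iy_j\le C(\delta_n+\epsilon_n)\frac1n\sum_ir_iy_i^2 .
$$
This is $o_p(1)$, because $E[r_1y_1^2]\le CEy_1^2<\infty$. Proposition 1 and Slutsky's lemma complete the proof. ∎

## 6. Proof of part (b)

Let $u=O_p(n^{-1/2})$ be random. By (6) and (C), $\|Lv_{\theta_0+u}-u'\dot H\|=o_p(n^{-1/2})$. So (8) and (9) give
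$$M_n(\theta_0+u)-M_n(\theta_0)=u'\Sigma_0u-2u'\xi_n+o_p(n^{-1}).$$
Apply this to $\hat u$ and to $\tilde u=\Sigma_0^{-1}\xi_n$. With probability tending to one, $\theta_0+\tilde u\in\Theta$, and then
$$0\ge M_n(\hat\theta_n)-M_n(\theta_0+\tilde u)=(\hat u-\tilde u)'\Sigma_0(\hat u-\tilde u)+o_p(n^{-1}).$$
Thus $\hat u=\Sigma_0^{-1}\xi_n+o_p(n^{-1/2})$.

It remains to replace $\hat c_i$ by $c_0(Z_i)$ in $\xi_n$. Put
$$c_h(x)=E[k(x,Z)\dot H(Z)]=\int K_h(z-x)\,p(z)\,\big(K_h*(\dot Hf)\big)(z)\,dz .$$
By (2), replacing $\hat k_{ij}$ by $k_{ij}$ changes $\hat c_i$ by at most $C\epsilon_nr_i$. Given $Z_i$, the resulting average has variance $O((nh^d)^{-1})$ and mean $c_h(Z_i)+O((nh^d)^{-1})$, uniformly in $Z_i$. Together with (3), this yields
$$\frac1n\sum_i\sigma^2(Z_i)|\hat c_i-c_h(Z_i)|^2=o_p(1).$$
The left side equals $E(n|\xi_n-S_n|^2\mid\mathbf Z)$, where $S_n=n^{-1}\sum_i\zeta_ic_h(Z_i)$. Hence
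$$\sqrt n\,\hat u=\Sigma_0^{-1}\sqrt n\,S_n+o_p(1),$$
which is the form of the expansion in [7, 8].

The functions $c_h$ are uniformly bounded. By (1) they tend to $p\dot Hf=c_0$ in $L^2$. Dominated convergence gives $E[\sigma^2(Z)|c_h(Z)-c_0(Z)|^2]\to0$, so $c_h$ may be replaced by $c_0$. The i.i.d. vectors $\zeta_ic_0(Z_i)$ are centred with covariance $\Sigma$, and the central limit theorem finishes the proof. ∎

## 7. The assumptions of Koul and Song imply ours

We read their statements as their own text and proofs require.

* The limit in [8, Theorem 4.2] is misprinted as $N(0,\Gamma)$. Their introduction and their rejection rule both use $N(0,1)$.
* Their condition (m6), which says that $\Sigma_0$ is positive definite, is omitted from the displayed theorems. Their Section 2 lists it as needed for both.
* The null hypothesis is used in the form $E(Y\mid Z)=H_{\theta_0}(Z)$.
* Their condition (m3) is $|H_{\theta_1}(z)-H_{\theta_2}(z)|\le|\theta_1-\theta_2|^\beta\ell(z)$, with $\ell$ continuous. It is printed for $z\in\mathcal I$, but their proofs apply it at every $Z_i$ that receives kernel weight. We therefore take it on a compact neighbourhood $N$ of $\mathcal I$. The Appendix shows that the theorem is false if (m3) is imposed on $\mathcal I$ alone.

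**Condition (A) and the moments.** We have $\zeta=\varepsilon+m_{\theta_0}(X)-H_{\theta_0}(Z)$. Their (e2) gives $E\zeta^2<\infty$ and $\sigma^2\ge\operatorname{Var}\varepsilon>0$. Their (e4) gives $E\zeta^4<\infty$. Since $G\ne0$ by (m6), it follows that $\Gamma>0$.

By their (f1), (f2) and (g), the density $f$ is continuous and bounded away from zero on $\mathcal I$, and $g$ is continuous on $\mathcal I$. Their (k) and (h3) give the requirements on $K$ and $h$.

**Condition (B).** They take $\hat f(z)=n^{-1}\sum_iK^*_w(z-Z_i)$, where $K^*$ is a Lipschitz density on $[-1,1]^d$ and $w\sim(\log n/n)^{1/(d+4)}$. Its uniform consistency is classical; here is a proof.

Partition $\mathbb R^d$ into cubes of side $t=w/\log n$, and fix $\gamma>0$. For a cube inside $N$, Bernstein's inequality shows that the number of design points in it differs from its mean by more than $\gamma nt^d$ with probability at most $2e^{-c_\gamma nt^d}$, where $c_\gamma>0$. There are $O(t^{-d})$ such cubes, and $nt^d$ exceeds a positive power of $n$.

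By a union bound and the continuity of $f$, every cube within sup-distance $w$ of $z$ therefore contains $nt^d(f(z)+o_p(1))$ points, uniformly in $z\in\mathcal I$. So $\hat f(z)$ lies between $f(z)+o_p(1)$ times a lower and an upper Darboux sum of $K^*$ with mesh $1/\log n$. These sums tend to $1$ uniformly in the position of the grid, which proves (B).

**Condition (C).** They assume that $\Theta$ is compact and that $\theta_0$ is interior. Continuity follows from (m3). The two nondegeneracy conditions are their (m2) and (m6). For differentiability, put
$$\rho_\delta(z)=1_N(z)\sup_{0<|u|\le\delta}\frac{|H_{\theta_0+u}(z)-H_{\theta_0}(z)-u'\dot H_{\theta_0}(z)|}{|u|},$$
where $\dot H_\theta$ is the pointwise derivative in $\theta$. Their (m4) gives $\max_i\rho_{\delta_n}(Z_i)=o_p(1)$ for *every* sequence $\delta_n\to0$.

Suppose that, for some $\gamma>0$, we had $P(\rho_\delta(Z)>\gamma)>0$ for all $\delta>0$. Let $\delta_n\to0$ so slowly that $nP(\rho_{\delta_n}(Z)>\gamma)\to\infty$. Then $\max_i\rho_{\delta_n}(Z_i)>\gamma$ with probability tending to one, contradicting (m4).

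Hence, after countably many sets of $Z$-probability zero are deleted from $N$, we have $\sup_z\rho_\delta(z)\to0$ as $\delta\to0$. The deleted sets are also $G$-null. This is differentiability in the supremum norm, with $\dot H=\dot H_{\theta_0}1_N$. Each coordinate of $\dot H$ is bounded, being a uniform limit of bounded difference quotients.

**Condition (D).** Their (m5) says that $\max_i|\dot H_\theta(Z_i)-\dot H_{\theta_0}(Z_i)|=o_p(h^{d/2})$, uniformly over $|\theta-\theta_0|\le R(nh^d)^{-1/2}$. The mean value theorem gives (D). ∎

## Appendix. Condition (m3) on $\mathcal I$ alone is not enough

This example is not used in the proof. It shows that some control of the model just outside $\mathcal I$ is necessary.

Take $d=q=1$, $\Theta=[-1,2]$, $\theta_0=0$ and $h=n^{-1/8}$. Let $K=K^*$ be the Epanechnikov kernel. Let $Z$ be standard normal, let $\eta$ have density $e^{-|x|}/2$, and let $Y=\varepsilon$ be uniform on $[-4,-3]\cup[3,4]$. Form $\mathcal I$ by deleting from $[0,1]$ the intervals
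$$(j2^{-m},\ j2^{-m}+c\,2^{-1.1m}),\qquad m\ge1,\quad 0\le j<2^m,$$
with $c>0$ so small that $\mathcal I$ has positive measure. Put $g=1_{\mathcal I}$.

Let $\Phi$ be the set of smooth functions with compact support in $\mathbb R\setminus\mathcal I$. It has the cardinality of the continuum. We can therefore choose $\phi_\theta\in\Phi$ so that $\phi_\theta=0$ for $\theta\le1$, and so that every $\phi\in\Phi$ occurs for values of $\theta$ arbitrarily close to $1$. Put $m_\theta=\theta+\phi_\theta-\phi_\theta''$. Then $H_\theta=\theta+\phi_\theta$, and all the assumptions of [8] hold, with (m3) on $\mathcal I$ only.

Choose $m$ with $2^m\asymp n^{3/4}$. With probability tending to one, every deleted interval of level $m$ contains a design point. Each $Z_i\in\mathcal I$ can then be assigned a design point $Z_{j(i)}\notin\mathcal I$ at distance $O(n^{-3/4})$. Choose $\phi\in\Phi$ so that the residuals $a_i=Y_i-1-\phi(Z_i)$ satisfy
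$$a_j=-\sum_{i:\,j(i)=j}a_i\qquad\text{whenever }Z_j\notin\mathcal I.$$
Since $K$ is Lipschitz, $\sup_{\mathcal I}|La|=O_p(n^{-3/4}h^{-2})=O_p(n^{-1/2})$. Letting $\theta\to1$ along values with $\phi_\theta=\phi$ shows that $\inf_\theta M_n(\theta)=O_p(n^{-1})$.

On the other hand, $|Y_i-H_\theta(Z_i)|\ge1$ for every $\theta$ and every $Z_i\in\mathcal I$. By (1), (2) and Chebyshev's inequality,
$$nh\,\hat C_n\ge\frac1n\sum_{Z_i\in\mathcal I}h\hat k_{ii}\ \to_p\ \|K\|_2^2\int_{\mathcal I}\frac{dz}{f(z)}>0 .$$
So, with probability tending to one, $\widehat{\mathcal D}_n$ is either undefined or negative. It cannot be asymptotically standard normal.
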